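# Short proofs of Fuller's C\*-envelope and dilation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuller proved that the C\*-envelope of the isometric Nica-covariant semicrossed product of an automorphic system $(A,S,\alpha)$ is $C^*_{\rm env}(A)\rtimes_\alpha G$. We prove this from one finite averaging identity and the usual gauge argument, without dilating or extending any representation of $A$. We also prove Fuller's theorem on Nica-covariant isometric dilations from a telescoping sum of squares. The two proofs are independent and cover the theorems in full.

## 1. Statements and earlier proofs

The paper [F] has two principal results: the computation of a C\*-envelope (Theorem 3.15 there) and a dilation theorem (Theorems 2.4 and 2.5). We prove both. Throughout, a representation of a semigroup sends $0$ to the identity operator.

### The C\*-envelope theorem

Let $G$ be a discrete abelian group, and let $S\subseteq G$ be a subsemigroup with $0\in S$ and $G=S-S$. Let $\alpha$ be an action of $S$ by completely isometric automorphisms on a unital operator algebra $A$. It extends to $G$ by $\alpha_{s-t}=\alpha_s\alpha_t^{-1}$.

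An *isometric covariant pair* $(\sigma,V)$ consists of a completely contractive representation $\sigma:A\to B(H)$ and a representation $V$ of $S$ by isometries on $H$, such that
$$\sigma(a)V_s=V_s\sigma(\alpha_s(a))\qquad(a\in A,\ s\in S).$$
Such a pair represents the algebra of formal polynomials $p=\sum_{s\in S}v_sa_s$, with relations $v_sv_t=v_{s+t}$ and $av_s=v_s\alpha_s(a)$, by
$$(\sigma\times V)(p)=\sum_sV_s\sigma(a_s).$$
Given a class $\mathcal F$ of such pairs, the semicrossed product $A\times^{\mathcal F}_\alpha S$ is the completion of the polynomials in the norm $\sup_{\mathcal F}\|(\sigma\times V)(p)\|$. Matrix norms are defined in the same way.

**Theorem 1.** *Let $\mathcal F$ be any class of isometric covariant pairs that contains those in which every $V_s$ is unitary. Then, canonically,*
$$C^*_{\rm env}(A\times_\alpha^{\mathcal F}S)\cong C^*_{\rm env}(A)\rtimes_\alpha G .$$

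In [F], the group $G$ is a finite direct sum of countable subgroups of $\mathbb R$, with the coordinatewise order, and $S$ is its positive cone. The class $\mathcal F$ consists of the pairs in which $V$ is *Nica-covariant*:
$$V_s^*V_t=V_tV_s^*\quad\text{whenever }s\wedge t=0.$$
Commuting unitaries satisfy this condition, so Theorem 1 contains [F, Theorem 3.15].

### The dilation theorem

**Theorem 2.** *Let $G=\bigoplus_{i\in I}G_i$ be a direct sum of totally ordered abelian groups, with positive cone $S=\bigoplus_{i\in I}S_i$. Let $T$ be a Nica-covariant representation of $S$ by contractions on $H$. Then there is a Nica-covariant representation $V$ of $S$ by isometries on a Hilbert space $K\supseteq H$ such that*
$$P_HV_s|_H=T_s\quad(s\in S),\qquad K=\overline{\operatorname{span}}\{V_sh:s\in S,\ h\in H\}.$$
*It is unique up to a unitary equivalence fixing $H$.*

Fuller's theorem is the case $G_i\subseteq\mathbb R$.

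### Earlier proofs

**Theorem 1.** Kakariadis and Katsoulis [KK] proved the case $S=\mathbb Z_+$, and Fuller followed their method. Most of the work lies in embedding the semicrossed product completely isometrically in the crossed product. This takes three steps.

1. Extend the isometries to unitaries on a direct limit of Hilbert spaces, and so identify the algebra with a *relative* semicrossed product over an auxiliary C\*-cover of $A$.
2. Show that this cover may be replaced by the C\*-envelope. This uses the existence of maximal dilations [DM] and their extension to \*-representations [MS].
3. Embed the semicrossed product of a C\*-algebra in a crossed product. In [F] this uses results of Fowler and Solel on product systems [Fo, So], and the equality of full and reduced crossed products for amenable groups.

A short gauge argument then finishes the proof.

Davidson, Fuller and Kakariadis [DFK] treated the isometric and unitary semicrossed products for every $S$ as above, also through dilation theory. Their results imply Theorem 1 as stated here. Another route is to perform step 1 and then use the theory of Katsoulis and Ramsey [KR], in which reduced crossed products are shown to be independent of the cover, and to equal full crossed products for amenable groups. The envelope of the resulting algebra is computed in [KR] and, using maximal representations, in [K].

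**Theorem 2.** Fuller combines Mlak's dilation theorem for ordered groups [M] with an operator-valued Schur product theorem. He then checks Nica covariance first on $H$ and afterwards on $K$. The extension to totally ordered summands is in [DFK]. Li proved the theorem for all lattice-ordered groups by a double induction on operator matrices [L1]. He also gave an inclusion–exclusion criterion for such dilations over right LCM semigroups [L2]. Li's results are more general than Theorem 2, and we do not reprove that generality.

### What is new

The contribution is in the proofs.

For Theorem 1, the single identity (1) below replaces all of steps 1–3, and likewise replaces the comparison theorems of [KR]. The proof uses no direct limits, relative products, maximal dilations, or extension theorems for completely positive maps. Apart from elementary C\*-algebra theory and Haar measure on $\widehat G$, it uses only the existence of the C\*-envelope, which is needed to state the theorem.

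Compressing a regular representation to a Følner set is a standard device for group actions; see [BO, §§4.1–4.2]. Our observation is that it applies directly to *isometries* if one compresses to $-F$ with $F\subseteq S$. The only cancellation then needed is $V_u^*V_{u+s}=V_s$, and $\sigma$ is applied only to matrices over $A$. The concluding gauge argument is that of [KK] and [F], written out in full.

For Theorem 2, the explicit factorization (3) replaces Mlak's theorem and the Schur product theorem. It needs neither an induction on matrices nor inclusion–exclusion. It is a version, on an unevenly spaced grid, of the defect-operator factorizations used for regular dilations in [B], [SF, §I.9] and [L2]. The remaining steps are a shortened form of the standard arguments in [So, F, L2].

## 2. Proof of Theorem 1

### The averaging identity

Represent $A$ unitally and completely isometrically on a Hilbert space $L$. The *regular pair* $(\pi,U)$ acts on $\ell^2(G)\otimes L$ by
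$$\pi(a)(\delta_g\otimes\xi)=\delta_g\otimes\alpha_g(a)\xi,\qquad U_s(\delta_g\otimes\xi)=\delta_{g+s}\otimes\xi\qquad(g,s\in G).$$
It is covariant, and each $U_s$ is unitary.

**Lemma.** *For every isometric covariant pair $(\sigma,V)$ and every polynomial $p$, or square matrix of polynomials,*
$$\|(\sigma\times V)(p)\|\le\|(\pi\times U)(p)\|.$$

*Proof.* Matrices of polynomials are polynomials over $M_n(A)\subseteq B(L^n)$, so it suffices to treat $p=\sum_sv_sa_s$. Put $a_g=0$ for $g\notin S$.

Let $F\subseteq S$ be finite and nonempty. The compression of $(\pi\times U)(p)$ to the coordinates $\delta_{-t}$, $t\in F$, is the matrix
$$M=\big[\alpha_{-t}(a_{t-u})\big]_{u,t\in F}.$$
Its entries lie in $A$. Applying $\sigma$ entrywise therefore gives
$$\|\sigma(M)\|\le\|M\|\le\|(\pi\times U)(p)\|.$$

The $(u,t)$ entry of $M$ vanishes unless $t=u+s$ with $s\in S$. In that case covariance gives
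$$V_u^*\,\sigma(\alpha_{-t}(a_s))\,V_t=V_u^*V_t\,\sigma(a_s)=V_s\sigma(a_s).$$
Let $J:H\to H^F$ be the isometry $Jh=|F|^{-1/2}(V_th)_{t\in F}$. Summing over $u,t\in F$, we obtain
$$J^*\sigma(M)J=\sum_s\frac{|F\cap(F+s)|}{|F|}\,V_s\sigma(a_s).\tag{1}$$
So the right side has norm at most $\|(\pi\times U)(p)\|$.

It remains to make the weights tend to $1$ on the support $\{s_1,\dots,s_m\}$ of $p$. Take
$$F_N=\{n_1s_1+\dots+n_ms_m:\ n_i\in\{0,1,\dots,N\}\}\subseteq S.$$
These sets increase, and $|F_N|\le(N+1)^m$ rules out exponential growth. Hence $|F_{N+1}|/|F_N|\to1$ along a subsequence. Both $F_N$ and $F_N+s_i$ lie in $F_{N+1}$, so
$$|F_N\cap(F_N+s_i)|\ge2|F_N|-|F_{N+1}|.$$
Along that subsequence, the right side of (1) converges in norm to $(\sigma\times V)(p)$. ∎

### Identifying the envelope

Recall the defining property of the C\*-envelope ([H]; see [BL, §4.3]). It is a C\*-algebra generated by a completely isometric copy of $A$. If $j$ is a unital completely isometric homomorphism of $A$ into a C\*-algebra, there is a \*-homomorphism $q:C^*(j(A))\to C^*_{\rm env}(A)$ with $q\circ j=\mathrm{id}_A$. Two consequences hold for every unital operator algebra.

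* **(a)** A \*-homomorphism $\rho$ on $C^*_{\rm env}(A)$ that is completely isometric on $A$ is injective. Indeed, taking $j=\rho|_A$ gives a left inverse.
* **(b)** A completely isometric automorphism $\theta$ of $A$ extends uniquely to a \*-automorphism of $C^*_{\rm env}(A)$. Indeed, $j=\theta^{-1}$ gives the extension and $j=\theta$ gives its inverse.

Put $C=C^*_{\rm env}(A)$, and extend $\alpha$ to $C$ by (b). Represent $C$ faithfully and unitally on $L$, and form the regular pair $(\pi,U)$ of $C$. Define
$$\mathfrak A=\overline{\operatorname{span}}\{U_s\pi(a):s\in S,\ a\in A\},\qquad B=\overline{\operatorname{span}}\{U_g\pi(c):g\in G,\ c\in C\}.$$

Since $(\pi|_A,U|_S)\in\mathcal F$, the Lemma identifies $A\times_\alpha^{\mathcal F}S$ completely isometrically with $\mathfrak A$. Applied to $(C,G)$ in place of $(A,S)$, it identifies the full crossed product $C\rtimes_\alpha G$ with $B$, where $U_{-g}$ implements $\alpha_g$.

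The algebra $\mathfrak A$ contains $\pi(A)$ and every $U_s$ with $s\in S$, so it generates $B$ as a C\*-algebra. Hence there is a surjective \*-homomorphism
$$q:B\to C^*_{\rm env}(\mathfrak A)$$
that is the identity on $\mathfrak A$. We must show that $\ker q=0$. By (a), applied to $q\circ\pi$, we already have $\ker q\cap\pi(C)=0$.

For $\gamma\in\widehat G$, conjugation by the unitary $\delta_g\otimes\xi\mapsto\gamma(g)\delta_g\otimes\xi$ is an automorphism $\tau_\gamma$ of $B$, with
$$\tau_\gamma(U_g\pi(c))=\gamma(g)U_g\pi(c).$$
It maps $\mathfrak A$ onto itself. By (b), its restriction extends to an automorphism $\tau'_\gamma$ of $C^*_{\rm env}(\mathfrak A)$. We have $q\tau_\gamma=\tau'_\gamma q$ on $\mathfrak A$, and hence on $B$. So $\ker q$ is invariant under every $\tau_\gamma$.

For $x\in B$, the map $\gamma\mapsto\tau_\gamma(x)$ is norm continuous and its Haar integral lies in $\pi(C)$. Both facts are clear for $x=U_g\pi(c)$, and follow in general by linearity and density. Thus, if $x\in\ker q$,
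$$\int_{\widehat G}\tau_\gamma(x^*x)\,d\gamma\in\ker q\cap\pi(C)=0.$$
The integrand is positive and continuous, and Haar measure has full support. So the integrand vanishes everywhere. At the trivial character this gives $x=0$. ∎

## 3. Proof of Theorem 2

For $g\in G$, write $g_+=g\vee0$ and $g_-=(-g)\vee0$, and put
$$\widetilde T(g)=T_{g_+}T_{g_-}^*.$$

**Step 1: a sum of squares.** After relabelling finitely many indices, any finite subset of $S$ lies in a grid $F=F_1\times\dots\times F_k$, with each $F_i\subseteq S_i$ finite and nonempty. For $z\in F_i$, define the positive operator
$$d_i(z)=\begin{cases}1-T_{z'-z}T_{z'-z}^*&\text{if $z'$ is the successor of $z$ in $F_i$,}\\[2pt] 1&\text{if }z=\max F_i.\end{cases}$$
For $x,y\in F_i$ we have
$$\sum_{z\in F_i,\ z\ge x\vee y}T_{z-x}\,d_i(z)\,T_{z-y}^*=\widetilde T(y-x).\tag{2}$$
Indeed, put $R(z)=T_{z-x}T_{z-y}^*$. The term indexed by $z$ is $R(z)-R(z')$, except that the last term is $R(z)$. The sum telescopes to $R(x\vee y)=\widetilde T(y-x)$.

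By Nica covariance, the C\*-algebras $C^*(T_s:s\in S_i)$ for distinct $i$ commute with each other. So $D_r=\prod_id_i(r_i)$ is positive for each $r\in F$. Multiplying the identities (2) over $i$ gives
$$\widetilde T(t-s)=\sum_{r\in F,\ r\ge s\vee t}T_{r-s}\,D_r\,T_{r-t}^*\qquad(s,t\in F).\tag{3}$$
Consequently, for any vectors $h_t\in H$,
$$\sum_{s,t\in F}\langle\widetilde T(t-s)h_t,h_s\rangle=\sum_{r\in F}\Big\|D_r^{1/2}\sum_{t\in F,\ t\le r}T_{r-t}^*h_t\Big\|^2\ge0.$$

**Step 2: the dilation.** On finite sums $\sum_{t\in S}\delta_t\otimes h_t$, define a sesquilinear form by
$$\langle\delta_t\otimes h,\delta_s\otimes h'\rangle=\langle\widetilde T(t-s)h,h'\rangle.$$
It is positive semidefinite by Step 1. Let $K$ be the Hilbert space obtained by dividing out null vectors and completing, and identify $H$ with $\delta_0\otimes H$.

The shifts $V_s(\delta_t\otimes h)=\delta_{s+t}\otimes h$ preserve the form, so they give an isometric representation of $S$ on $K$. The vectors $V_th$ span a dense subspace, and
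$$\langle V_th,V_sh'\rangle=\langle\widetilde T(t-s)h,h'\rangle.\tag{4}$$
Taking $s=0$ gives $P_HV_t|_H=T_t$.

**Step 3: Nica covariance.** We claim that
$$V_s^*V_th=V_{(t-s)_+}T^*_{(t-s)_-}h\qquad(s,t\in S,\ h\in H).\tag{5}$$
Put $g=t-s$ and take the inner product of each side with $V_uh'$, where $u\in S$ and $h'\in H$. By (4), the claim becomes $\widetilde T(g-u)=\widetilde T(g_+-u)T_{g_-}^*$. This follows from
$$(g-u)_+=(g_+-u)_+,\qquad(g-u)_-=(g_+-u)_-+g_-,$$
which are immediate in each coordinate, whether $g_i\ge0$ or $g_i<0$.

Now suppose $r\wedge s=0$, so that $s_i=0$ wherever $r_i>0$. Replacing $t$ by $r+t$ then adds $r$ to $(t-s)_+$ and leaves $(t-s)_-$ unchanged. By (5),
$$V_s^*V_rV_th=V_rV_s^*V_th$$
for all $t\in S$ and $h\in H$. Hence $V_s^*V_r=V_rV_s^*$.

**Step 4: uniqueness.** Let $W$ be another dilation with the stated properties. For $h,h'\in H$,
$$\langle W_s^*h,W_th'\rangle=\langle h,T_{s+t}h'\rangle=\langle T_s^*h,W_th'\rangle,$$
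so $W_s^*h=T_s^*h$ by density. With $g=t-s$, cancelling $W_{s\wedge t}$ and using Nica covariance gives
$$W_s^*W_t=W_{g_-}^*W_{g_+}=W_{g_+}W_{g_-}^*.$$
Thus $W$ also satisfies (4). The map $V_th\mapsto W_th$ therefore extends to a unitary that fixes $H$ and intertwines $V$ with $W$. ∎
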